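\documentclass[12pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\BbR}{\mathbb{R}}
\newcommand{\be}{\beta}
\newcommand{\Z}{{\mathcal{Z}}}
\newcommand{\D}{{\mathcal{D}}}
\DeclareMathOperator{\dist}{dist}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[Polygons inside self-affine sets]
{Polygons inside a family of self-affine sets: interior points and simultaneous expansions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $A$ be the attractor of the two maps
$(x,y)\mapsto\bigl(\frac{x\pm1}{\be_1},\frac{y\pm1}{\be_2}\bigr)$, where $\be_1,\be_2>1$
are distinct. Hare and Sidorov proved that the origin is an interior point of $A$ for an
explicit region of parameters, which contains all $\be_1<\be_2<1.202$. We give a proof
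of a few lines, by writing down a polygon which is covered by its own two images.
The same argument shortens the proof of their theorem in higher dimensions and improves
their result on simultaneous expansions. Finally, a second polygon, spanned by a periodic
orbit, shows that $\be_1\be_2\le3/2$ is enough.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Fix distinct numbers $\be_1,\be_2>1$, and consider the contractions
\[
T_i(x,y)=\left(\frac{x+i}{\be_1},\frac{y+i}{\be_2}\right),\qquad i=\pm1.
\]
Their {\em attractor} is the non-empty compact set $A=A_{\be_1,\be_2}$ determined by
$A=T_{-1}(A)\cup T_1(A)$. Put
\[
M=\begin{pmatrix}\be_1^{-1}&0\\0&\be_2^{-1}\end{pmatrix},\qquad
v_k=(\be_1^{-k},\be_2^{-k}),\qquad I_k=\{tv_k:|t|\le1\}\qquad(k\ge0).
\]
Thus $T_{\pm1}(z)=Mz\pm v_1$ and $MI_k=I_{k+1}$, and $A$ consists of the sums
$\sum_{k\ge1}a_kv_k$ with $a_k=\pm1$. All sums of sets below are Minkowski sums.

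\subsection{The set $\Z$} \

As in \cite{HS}, let $\Z$ denote the set of pairs $(\be_1,\be_2)$ for which $A$ contains a
neighbourhood of $(0,0)$. Dajani, Jiang and Kempton \cite{DJK}, building on work of
G\"unt\"urk \cite{Gunturk}, showed that this happens when both bases are below $1.05$.
To state the improvement due to Hare and Sidorov, define the positive numbers
\[
b=\frac{\be_2^8-\be_1^8}{\be_2^7-\be_1^7},\qquad
c=\frac{\be_1^7\be_2^7(\be_2-\be_1)}{\be_2^7-\be_1^7}.
\]

\begin{thm}[{\cite[Theorem~1.2]{HS}}]
\label{thm:Z}
If $b+c\le2$, then $(\be_1,\be_2)\in\Z$.
\end{thm}

\begin{cor}[{\cite[Corollary~1.3]{HS}}]
\label{cor:1.202}
Every pair with $1<\be_1<\be_2<1.202$ belongs to $\Z$.
\end{cor}

The proof in \cite{HS} constructs the digits $a_k$ of a given point. It solves a
Vandermonde system to obtain initial values, runs a recursion of order eight for the
digits and an auxiliary bounded sequence, and then rearranges a double series to check that
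the digits represent the point. The version in \cite{HS2D} has the same three steps.
Baker \cite{Baker} has remarked that this method gives little intuition for why the
origin should be an interior point. Other approaches are known, but do not give
Theorem~\ref{thm:Z}. Sums of paths yield some interior point
when $\be_1\be_2\le\sqrt2$ \cite{HSmulti}, and the method of \cite{Baker} applies when one base
is below the golden ratio and the other is sufficiently close to~$1$.

Our main purpose is to replace these three steps with a single inclusion between convex sets.
Doing so also identifies the neighbourhood.

\begin{thm}
\label{thm:polygon}
If $b+c\le2$, then $A$ contains the $16$-gon
\[
Q=I_0+c\,(I_1+I_2+\dots+I_7),
\]
which is a neighbourhood of $(0,0)$.
\end{thm}

Section~\ref{sec:Z} contains complete proofs of Theorem~\ref{thm:polygon}, hence of
Theorem~\ref{thm:Z}, and of Corollary~\ref{cor:1.202}. It uses no outside result and no
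computer calculation, and it does not depend on the later sections.

The trinomial $x^8-bx^7+c$ behind the constants $b$ and $c$ is taken from \cite{HS}. The idea
that a polynomial with small coefficient sum is what matters goes back to
\cite{Gunturk,DJK}, and the coefficients of a point of $Q$ are the geometric counterpart of the
auxiliary sequence used there. The covering principle, Lemma~\ref{lem:cover}, is
standard; for covering arguments of this kind in the self-affine setting see
\cite{ShSo,FW}. Our contribution is the choice of the sets to which it is applied.

\subsection{Simultaneous expansions} \

Let $\D_{\be_1,\be_2}$ be the set of real $x$ for which one sequence of digits $a_k=\pm1$
gives $x=\sum_{k\ge1}a_k\be_1^{-k}=\sum_{k\ge1}a_k\be_2^{-k}$, that is, for which $(x,x)\in A$.
By \cite[Theorem~1.5(iii)]{HS}, it contains $[-0.664,0.664]$ when both bases are below $1.202$.
Since $Q$ contains the segment $I_0$ from $(-1,-1)$ to $(1,1)$, Theorem~\ref{thm:polygon}
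gives more with no further work.

\begin{cor}
\label{cor:simult}
If $b+c\le2$, then $[-1,1]\subset\D_{\be_1,\be_2}$.
\end{cor}

\subsection{Higher dimensions} \

Given $d\ge2$ distinct bases $\be_1,\dots,\be_d>1$, define $M$, $v_k$, $I_k$, $T_{\pm1}$ and $A$
in $\BbR^d$ in the same way. The next result was conjectured in \cite{Gunturk}.

\begin{thm}[{\cite[Theorem~1.4]{HS}}]
\label{thm:Zd}
For every $d\ge2$ there is a constant $C_d>1$ such that the origin is an interior point of $A$
whenever $1<\be_1<\dots<\be_d<C_d$.
\end{thm}

In Section~\ref{sec:Zd} we give a short self-contained proof. It dispenses with the
perturbation lemma and the limiting linear system of \cite[Section~3.2]{HS}. If one is
willing to quote an inequality of Newman, the same sets give an explicit bound.

\begin{thm}
\label{thm:product}
In any dimension $d$, if the bases are distinct and $\be_1\cdots\be_d\le e^{1/22}$, then
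the origin is an interior point of $A$.
\end{thm}

As $A$ is a null set when $\be_1\cdots\be_d>2$ (see \cite{Gunturk}), the best constant in
Theorem~\ref{thm:Zd} satisfies $e^{1/(22d)}\le C_d\le2^{1/d}$. It is asked in
\cite[Remark~1.2]{HSmulti} whether a bound on $|\det M|$ that is independent of $d$ forces
non-empty interior. Theorem~\ref{thm:product} answers this for matrices with distinct positive
eigenvalues.

\subsection{A larger part of $\Z$} \

Once the problem is to find a polygon, other polygons can be tried. In
Section~\ref{sec:periodic} we take the convex hull of a periodic orbit. This gives another
short proof of Theorem~\ref{thm:Z}, together with the following improvement of
Corollary~\ref{cor:1.202}.

\begin{thm}
\label{thm:3/2}
Let $1<\be_1<\be_2$. If $\be_1\be_2\le3/2$, or if $\be_2\le1.228$, then
$(\be_1,\be_2)\in\Z$ and $[-1,1]\subset\D_{\be_1,\be_2}$.
\end{thm}

\section{The set $\Z$}
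\label{sec:Z}

The following lemma holds in any dimension.

\begin{lemma}
\label{lem:cover}
If $Q$ is a non-empty bounded set and $Q\subset T_{-1}(Q)\cup T_1(Q)$, then $Q\subset A$.
\end{lemma}

\begin{proof}
Let $\delta=\sup_{z\in Q}\dist(z,A)<\infty$. Since $T_i(A)\subset A$, every point of $T_i(Q)$
is within $\|M\|\delta$ of $A$. So $\delta\le\|M\|\delta$, and $\delta=0$ because $\|M\|<1$.
As $A$ is closed, $Q\subset A$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:polygon} and \ref{thm:Z}]
The line through the points $(\be_1^7,\be_1^8)$ and $(\be_2^7,\be_2^8)$ has slope $b$ and
intercept $-c$. Thus $\be_j^8=b\be_j^7-c$ for $j=1,2$, which says that $v_0=bv_1-cv_8$. Hence
$I_0\subset bI_1+cI_8$, and
\begin{align*}
Q&\subset(b+c)I_1+c\,(I_2+\dots+I_8)\\
 &\subset\{-v_1,v_1\}+I_1+c\,(I_2+\dots+I_8)\\
 &=\{-v_1,v_1\}+MQ=T_{-1}(Q)\cup T_1(Q).
\end{align*}
The second step holds because $b+c\le2$ and $[-2,2]=\{-1,1\}+[-1,1]$.
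By Lemma~\ref{lem:cover}, $Q\subset A$. Since $\be_1\neq\be_2$, the segments $I_0$ and $I_1$
are not parallel, so $Q\supset I_0+cI_1$ is a neighbourhood of $(0,0)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:1.202}]
Note that $c=(\be_2-\be_1)/(\be_1^{-7}-\be_2^{-7})$. By Cauchy's mean value theorem,
$b=8\xi/7$ and $c=\eta^8/7$ for some $\xi,\eta\in(\be_1,\be_2)$. Now $1.202^2<1.445$,
$1.445^2<2.09$ and $2.09^2<4.37$, so $7(b+c)<9.616+4.37<14$.
\end{proof}

\section{Higher dimensional analogues}
\label{sec:Zd}

For a real polynomial $q$, let $\|q\|_1$ be the sum of the absolute values of its
coefficients. This norm is submultiplicative. The argument of Section~\ref{sec:Z} gives the
following criterion. It is \cite[Theorem~3.1]{HS} without the requirement that certain
coefficients vanish; compare also the variant in \cite[Section~3]{HS2D}.

\begin{prop}
\label{prop:tool}
Let $\be_1,\dots,\be_d>1$ be distinct. Suppose that a real polynomial $q$ vanishes at
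$\be_1^{-1},\dots,\be_d^{-1}$, and that $q(0)=1$ and $\|q\|_1\le3$. Then the origin is an
interior point of $A$.
\end{prop}

\begin{proof}
Write $q(x)=1-c_1x-\dots-c_nx^n$ with $c_n\ne0$. Then $n\ge d$ and
$v_0=c_1v_1+\dots+c_nv_n$. Put $r_k=|c_k|+\dots+|c_n|$, so that $0<r_k\le2$, and let
\[
Q=I_0+r_2I_1+\dots+r_nI_{n-1}.
\]
From $I_0\subset|c_1|I_1+\dots+|c_n|I_n$ we get
\[
Q\subset r_1I_1+r_2I_2+\dots+r_nI_n\subset\{-v_1,v_1\}+MQ,
\]
whence $Q\subset A$ by Lemma~\ref{lem:cover}. The vectors $v_0,\dots,v_{d-1}$ are the rows of
a non-singular Vandermonde matrix, so $Q$ is a neighbourhood of the origin.
\end{proof}

To find $q$, we use the averaging device that is familiar from the study of ideals in
the Wiener algebra.

\begin{proof}[Proof of Theorem~\ref{thm:Zd}]
Let $N=2^d$ and $\phi(x)=1-(x+x^2+\dots+x^N)/N$. Since $\phi(1)=0$,
\[
q(x)=(1-\be_1x)\cdots(1-\be_dx)\left(\frac{\phi(x)}{1-x}\right)^{d-1}
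\]
is a polynomial. It has the required zeros, and $q(0)=1$. At $\be_1=\dots=\be_d=1$ it becomes
\[
(1-x)\phi^{d-1}=1-x-\frac{x-x^{N+1}}{N}\,(1+\phi+\dots+\phi^{d-2}).
\]
As $\|\phi\|_1=2$, this has norm at most $2+2(2^{d-1}-1)/N<3$. By continuity, $\|q\|_1<3$
whenever all the $\be_j$ are close enough to $1$, and Proposition~\ref{prop:tool} applies.
\end{proof}

The next proof is the only one in the paper that relies on a quoted theorem.
Newman's inequality \cite{Newman} states that if $\alpha_1,\dots,\alpha_d$ are distinct
positive numbers and $f(t)=\sum_j\xi_je^{-\alpha_jt}$ with real $\xi_j$, then
\begin{equation}
\label{eq:newman}
\sup_{t\ge0}|f'(t)|\le11\,(\alpha_1+\dots+\alpha_d)\,\sup_{t\ge0}|f(t)|.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:product}]
Let $L$ be the convex hull of $\{\pm v_k:k\ge1\}$. Since $v_1,\dots,v_d$ span $\BbR^d$ and
$v_k\to0$, it is the convex hull of finitely many of these points, and so is closed. If
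$v_0\in2L$, then $v_0$ is a finite sum $\sum_{k\ge1}c_kv_k$ with $\sum|c_k|\le2$, and
Proposition~\ref{prop:tool} applies to $q(x)=1-\sum c_kx^k$.

Otherwise, separating $v_0$ from $2L$ by a hyperplane gives a function
$f(t)=\sum_j\xi_j\be_j^{-t}$ with $f(0)>2$ and $|f(k)|\le1$ for all integers $k\ge1$. Let
$S=\sup_{t\ge0}|f(t)|$. Taking $\alpha_j=\log\be_j$ in \eqref{eq:newman}, we have $|f'|\le S/2$
on $[0,\infty)$. Each $t\ge0$ is within distance $1$ of a positive integer, so $S\le1+S/2$.
Thus $S\le2$, which contradicts $f(0)>2$.
\end{proof}

\section{The convex hull of a periodic orbit}
\label{sec:periodic}

We return to the plane and assume that $1<\be_1<\be_2$. For $n\ge3$ put
\[
s_n=\frac{(\be_2^2-\be_2)-(\be_1^2-\be_1)}{\be_1^{2-n}-\be_2^{2-n}}>0.
\]

\begin{thm}
\label{thm:periodic}
If $s_n\le1$ for some $n\ge3$, then $(\be_1,\be_2)\in\Z$ and $I_0\subset A$.
\end{thm}

The polygon in the proof has as its vertices the points whose digits consist of $n$ plus signs
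and $n$ minus signs in periodic succession. It is analogous to the invariant regions bounded by
two parabolic arcs that are used in second order sigma-delta quantization \cite{DD,Yilmaz}.

\begin{proof}
Write $s=s_n$. The convex function $g(x)=x^2-x+sx^{2-n}$ takes the same value $t>0$ at $\be_1$
and $\be_2$. As $1<\be_1<\be_2$, convexity gives $t\le g(1)=s\le1$. Put
\[
w_k=\left(\frac{\be_1^{-k}}{1+\be_1^{-n}},\ \frac{\be_2^{-k}}{1+\be_2^{-n}}\right).
\]
Dividing the equations $g(\be_j)=t$ by $\be_j^2$, we find that
\begin{equation}
\label{eq:relation}
w_1+sw_{n+1}=w_2+tw_3.
\end{equation}
Also $Mw_k=w_{k+1}$ and $v_1=w_1+w_{n+1}$, so that
\begin{equation}
\label{eq:shift}
T_1(a_1w_1+\dots+a_nw_n)=w_1+a_1w_2+\dots+a_{n-1}w_n+(a_n+1)w_{n+1}.
\end{equation}

Let $W=\{a_1w_1+\dots+a_nw_n:|a_k|\le1\}$. The vectors $w_k$ lie in the open first quadrant
and have strictly decreasing slopes. Hence $W$ is a convex $2n$-gon centred at the origin, and
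its vertices in cyclic order are $z_1,\dots,z_n,-z_1,\dots,-z_n$, where
\[
z_k=w_1+\dots+w_k-w_{k+1}-\dots-w_n.
\]
The diagonal from $z_1$ to $-z_1$ cuts $W$ into halves $H$ and $-H$, where $H$ is the convex
hull of $z_1,\dots,z_n,-z_1$.

Every vertex of $H$ lies in $T_1(W)$. Indeed, \eqref{eq:shift} gives $z_1=T_1(-z_n)$ and
$z_{k+1}=T_1(z_k)$ for $1\le k<n$. Together with \eqref{eq:relation}, it also gives
\[
-z_1=T_1\Bigl(-w_1+(1-2t)w_2+\sum_{2<k<n}w_k+(2s-1)w_n\Bigr),
\]
and the point in brackets is in $W$ because $s,t\in[0,1]$. By convexity, $H\subset T_1(W)$, and
by symmetry, $-H\subset T_{-1}(W)$. Lemma~\ref{lem:cover} now shows that $W\subset A$.

Finally, $T_1(-v_0)=(0,0)\in H\subset T_1(W)$. Thus $-v_0\in W$, and so $I_0\subset W$.
\end{proof}

From now on we write $\sigma=\be_1+\be_2$, $\rho=\be_1\be_2$ and
$h_k=\sum_{i=0}^k\be_1^i\be_2^{k-i}$.

\begin{proof}[Proof of Theorem~\ref{thm:3/2}]
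We show that $s_7\le1$. We have $s_7=(\sigma-1)\rho^5/h_4$ and
\[
h_4=(\be_1^4+\be_2^4)+\rho(\sigma^2-2\rho)+\rho^2\ge\rho(\sigma^2+\rho).
\]
It is therefore enough that $\sigma^2-\rho^4\sigma+\rho^4+\rho\ge0$. As a quadratic in $\sigma$,
this has discriminant $\rho\,(\rho^3(\rho^4-4)-4)$. If $\rho\le3/2$, then the discriminant is
negative, because $\rho^3(\rho^4-4)\le\frac{27}{8}\cdot\frac{17}{16}<4$.

For the second case, Cauchy's mean value theorem gives $s_7=(2\xi-1)\xi^6/5$ with
$\xi\in(\be_1,\be_2)$. If $\be_2\le1.228$, then $5s_7<1.456\cdot3.43<5$.
\end{proof}

\begin{rmk}
Theorem~\ref{thm:periodic} contains Theorem~\ref{thm:Z}. Indeed,
$h_7\le4(\be_1^7+\be_2^7)$, so $\sigma h_6=2h_7-\be_1^7-\be_2^7\le\frac74h_7$ and
$b=h_7/h_6\ge\frac47\sigma$. If $b+c\le2$, it follows that
\[
s_9=(\sigma-1)c\le(\sigma-1)\left(2-\tfrac47\sigma\right)\le\tfrac{25}{28}.
\]
It also contains Baker's result \cite{Baker} that $(\be_1,\be_2)\in\Z$ when
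$\be_2<\frac{1+\sqrt5}2$ is fixed and $\be_1$ is close to $1$. As $\be_1\to1$, we have
$s_n\to(\be_2^2-\be_2)/(1-\be_2^{2-n})$, and this is less than $1$ for large $n$.
\end{rmk}

\begin{rmk}
No better choice of polynomial in \cite[Theorem~3.1]{HS} or in Proposition~\ref{prop:tool}
could give Theorem~\ref{thm:3/2}. Take $(\be_1,\be_2)=(\frac65,\frac54)$ and
$f(k)=22.05\,\be_2^{-k}-20\,\be_1^{-k}$. For $k\ge1$ this sequence decreases from $f(1)<0.98$ to
$f(7)>-0.96$, and then increases to $0$. Hence any relation $v_0=\sum_{k\ge1}c_kv_k$ has
$\sum|c_k|\ge f(0)=2.05$.
\end{rmk}

\section{Open questions}
\label{sec:conc}

We close with three questions suggested by the proofs.

\begin{enumerate}
\item For which $(\be_1,\be_2)$ is there a convex body $Q$ with
$Q\subset T_{-1}(Q)\cup T_1(Q)$? Does Theorem~\ref{thm:periodic} come close to finding all
such pairs?

\item What is the largest $\rho_0$ such that every pair of distinct bases with
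$\be_1\be_2<\rho_0$ lies in $\Z$? We have $3/2\le\rho_0\le2$.

\item Does $d\log C_d$ converge, where $C_d$ is the best constant in Theorem~\ref{thm:Zd}?
It stays between $1/22$ and $\log2$.
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{Baker}
S.~Baker, \emph{Digit frequencies and self-affine sets with non-empty interior},
Ergodic Theory Dynam. Systems \textbf{40} (2020), 1755--1787.

\bibitem{DJK}
K.~Dajani, K.~Jiang and T.~Kempton, \emph{Self-affine sets with positive Lebesgue measure},
Indag. Math. \textbf{25} (2014), 774--784.

\bibitem{DD}
I.~Daubechies and R.~DeVore, \emph{Approximating a bandlimited function using very coarsely
quantized data: a family of stable sigma-delta modulators of arbitrary order},
Ann. of Math. \textbf{158} (2003), 679--710.

\bibitem{FW}
D.-J.~Feng and Y.-F.~Wu, \emph{On arithmetic sums of fractal sets in $\BbR^d$},
arXiv:2006.12058.

\bibitem{Gunturk}
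C.~S.~G\"unt\"urk, \emph{Simultaneous and hybrid beta-encodings},
42nd Annual Conference on Information Sciences and Systems, 2008, 743--748.

\bibitem{HS}
K.~G.~Hare and N.~Sidorov, \emph{On a family of self-affine sets: topology, uniqueness,
simultaneous expansions}, Ergodic Theory Dynam. Systems \textbf{37} (2017), 193--227;
arXiv:1410.4101.

\bibitem{HS2D}
K.~G.~Hare and N.~Sidorov, \emph{Two-dimensional self-affine sets with interior points, and
the set of uniqueness}, Nonlinearity \textbf{29} (2016), 1--26.

\bibitem{HSmulti}
K.~G.~Hare and N.~Sidorov, \emph{Multidimensional self-affine sets: non-empty interior and
the set of uniqueness}, Studia Math. \textbf{229} (2015), 223--232.

\bibitem{Newman}
D.~J.~Newman, \emph{Derivative bounds for M\"untz polynomials},
J. Approx. Theory \textbf{18} (1976), 360--362.

\bibitem{ShSo}
P.~Shmerkin and B.~Solomyak, \emph{Zeros of $\{-1,0,1\}$ power series and connectedness loci
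for self-affine sets}, Experiment. Math. \textbf{15} (2006), 499--511.

\bibitem{Yilmaz}
\"O.~Y{\i}lmaz, \emph{Stability analysis for several second-order sigma-delta methods of coarse
quantization of bandlimited functions}, Constr. Approx. \textbf{18} (2002), 599--623.

\end{thebibliography}

\end{document}
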